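\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=0.97in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{{\bf D}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the Aldous-type characterisation of $M_1$ tightness: replacing the oscillation grid by crossings of a fixed strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tightness in Skorokhod's $M_1$ topology is classically expressed through a three-point oscillation modulus. Szymanski and Wunderlich recently proved that, under the usual boundedness and endpoint conditions, it is equivalent to fast reversals being unlikely at stopping times. We give a short proof of their theorem in full generality. In place of an oscillation grid that follows the path, we use Doob's crossing times of a fixed strip. Every passage across the strip and back is then a reversal at a stopping time, and the theorem reduces to one elementary lemma. The proof yields an explicit bound on the tail of the modulus, and an example shows that this bound is attained up to an absolute constant.

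\medskip
\noindent\textbf{Keywords:} Skorokhod $M_1$ topology; tightness; Aldous' criterion; stopping times; upcrossings

\smallskip
\noindent\textbf{MSC2020:} Primary 60F17; Secondary 60B10, 60G40
\end{abstract}

\section{Introduction}

Skorokhod's $M_1$ topology \cite{skorokhod} is suited to limit theorems in which a jump of the limit is built up by a fast and nearly monotone movement of the approximating processes. This happens, for example, for sums of dependent heavy-tailed variables \cite{avram,basrak} and for queues with bursty arrivals \cite{pangwhitt}. Standard references are \cite[Ch.~12]{whitt} for $M_1$ and \cite[Ch.~3]{billingsley} for the finer $J_1$ topology.

Apart from conditions on the size of the paths and on their behaviour near the endpoints, $M_1$ tightness of processes $X^n$ on $[0,T]$ amounts to
\begin{equation}\label{eq:modulus}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pro^n\bigl(w(X^n,\delta)>\varepsilon\bigr)\,=\,0
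\qquad\text{for all }\varepsilon>0.
\end{equation}
Here
\[
w(x,\delta):=\sup\bigl\{\dist\bigl(x(t),[x(s),x(u)]\bigr)\,:\ 0\le s\le t\le u\le T,\ \ u-s\le2\delta\bigr\},
\]
and $[x(s),x(u)]$ is the segment joining the two values, in whichever order they lie. Condition \eqref{eq:modulus} involves all triples of times at once, so one would like to deduce it from local information. In the $J_1$ theory this role is played by Aldous' criterion \cite{aldous}, which concerns increments after a single stopping time. For $M_1$, Avram and Taqqu \cite{avram} gave a sufficient condition of Kolmogorov type at deterministic times. Szymanski and Wunderlich \cite[Thm.~2.2]{SW} recently found a condition at stopping times which is also necessary. It is restated as Theorem~\ref{thm:main} below.

Their proof, which is the only one we know of, samples the path whenever it has moved a fixed distance from the last sampled value. Two consecutive steps of this grid may point in the same direction, and the hypothesis says nothing about such a pair. This has two costs. To bound the size of the grid, the steps are grouped into blocks long enough that a bounded path must turn in each block \cite[Lem.~3.2]{SW}. To detect a large modulus, the path is approximated by its grid values, among which a suitable descending step is located; the endpoint condition is used here to handle the time $T$ \cite[Lem.~3.3]{SW}.

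\medskip
\noindent\textbf{Contribution of this paper.}
We prove the same theorem, under the same hypotheses, by sampling the path when it completes a crossing of a \emph{fixed} strip. Crossings alternate in direction, so the hypothesis applies to every round trip and there are no blocks. A short round trip contains two consecutive crossing times by their very definition, so there is no approximation of the path and no separate treatment of $T$. What remains is a single estimate, Lemma~\ref{lem:strip}, which needs neither boundedness nor the endpoint condition. Summing it over finitely many strips gives \eqref{eq:modulus}. As in \cite{SW}, the classical characterisation of tightness is quoted; no result of \cite{SW} is used.

The ingredients have earlier sources. The crossing times are those of Doob's upcrossing inequality \cite[Ch.~VII]{doob}. Describing $M_1$ convergence through crossings of strips goes back to Skorokhod \cite{skorokhod}; see also \cite[Sect.~12.7]{whitt}. The event estimated in Lemma~\ref{lem:strip} is essentially the one by which Freeman and Swart \cite[Thm.~1.3]{FS} characterise $M_1$ tightness of random sets of paths. They also use exit times from a fixed strip, for strong Markov particle motions with uniformly small short-time increments \cite[Sect.~2.1]{FS}. The use of two time scales, one to bound the number of stopping times and a smaller one for a union bound over them, comes from Aldous \cite{aldous}; see also \cite[Thm.~16.10]{billingsley}. From \cite{SW} we keep the form of this counting argument, the truncation of the stopping times, and the one-line proof of necessity. Our contribution is to run the counting argument on crossing times, where the other steps become unnecessary.

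\section{Main result}\label{sec:main}

We work in the setting of \cite{SW}. Let $T>0$, and let $\D_\R[0,T]$ consist of the c\`adl\`ag functions $[0,T]\to\R$ with no jump at $T$. For each $n\ge1$, let $(\Omega^n,\mathcal F^n,\mathbb F^n,\Pro^n)$ be a filtered probability space satisfying the usual conditions, and let $X^n$ be an adapted process on it with paths in $\D_\R[0,T]$. We write $\mathcal T^n$ for the set of $[0,T]$-valued $\mathbb F^n$-stopping times and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$.

The one result that we quote is \cite[Thm.~12.12.3]{whitt}, in the following form.

\begin{theorem}[Classical characterisation]\label{thm:classical}
Tightness of $(X^n)_{n\ge1}$ in $(\D_\R[0,T],M_1)$ is equivalent to the following three conditions taken together:
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \Pro^n\bigl(\|X^n\|_\infty>R\bigr)=0$;
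\item $\displaystyle\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \Pro^n\Bigl(\sup_{0\le t\le\delta}\bigl(|X^n_t-X^n_0|\vee|X^n_T-X^n_{T-t}|\bigr)>\varepsilon\Bigr)=0$ for all $\varepsilon>0$;
\item the modulus condition \eqref{eq:modulus}.
\end{enumerate}
\end{theorem}

For $\delta,\varepsilon>0$ and $\tau,\sigma\in\mathcal T^n$, the reversal functional of \cite{SW} and its worst-case tail are
\[
\mathcal R^n_\delta(\tau,\sigma):=\sup_{(\tau-\delta)\vee0\le s\le\tau}\dist\bigl(X^n_\tau,[X^n_s,X^n_\sigma]\bigr),
\qquad
\alpha_n(\delta;\varepsilon):=\sup_{\substack{\tau,\sigma\in\mathcal T^n\\ \tau\le\sigma\le(\tau+\delta)\wedge T}}\Pro^n\bigl(\mathcal R^n_\delta(\tau,\sigma)>\varepsilon\bigr).
\]

\begin{theorem}[Aldous-type characterisation; Szymanski and Wunderlich \cite{SW}]\label{thm:main}
Tightness of $(X^n)_{n\ge1}$ in $(\D_\R[0,T],M_1)$ is equivalent to Conditions (i) and (ii) of Theorem~\ref{thm:classical} together with
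\begin{equation}\label{eq:local}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \alpha_n(\delta;\varepsilon)\,=\,0\qquad\text{for all }\varepsilon>0.
\end{equation}
\end{theorem}

We obtain sufficiency from a non-asymptotic inequality, which holds without any of these conditions. For all $\delta,\varepsilon>0$ and all integers $n,m,L\ge1$,
\begin{equation}\label{eq:bound}
\Pro^n\bigl(w(X^n,\delta/2)>3\varepsilon\bigr)
\;\le\;\Pro^n\bigl(\|X^n\|_\infty>L\varepsilon\bigr)+4Lm\,\alpha_n(\delta;\varepsilon)+8L\,\alpha_n(2T/m;\varepsilon).
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We first deduce the theorem from the following lemma, which is proved in Section~\ref{sec:lemma}. It bounds the probability of a fast round trip across the strip $[r,r+2\varepsilon]$. The first term of the bound accounts for the first $m$ round trips, and the second for the possibility that there are $m$ or more of them.

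\begin{lem}[Fast round trips across a strip]\label{lem:strip}
Let $n,m\ge1$ be integers, $\delta,\varepsilon>0$, $r\in\R$ and $Y\in\{X^n,-X^n\}$. Let $S(Y,r)$ be the event that there are times $0\le s<t<u\le T$ with
\begin{equation}\label{eq:trip}
u-s\le\delta,\qquad Y_s\vee Y_u<r,\qquad Y_t>r+2\varepsilon.
\end{equation}
Then
\[
\Pro^n\bigl(S(Y,r)\bigr)\;\le\; m\,\alpha_n(\delta;\varepsilon)+2\,\alpha_n(2T/m;\varepsilon).
\]
\end{lem}

Measurability follows from right-continuity of the paths. The process $X^n$ is jointly measurable, and the supremum defining $\mathcal R^n_\delta(\tau,\sigma)$ may be restricted to $s=(\tau-h)\vee0$ with $h\in\Q\cap[0,\delta]$. In $w$ and in $S(Y,r)$ it suffices to use times in $\Q\cup\{T\}$, since a triple $s<t<u$ can be approximated from the right by such times without increasing $u-s$ (move $s$ first, and then $u$ by less).

\medskip
\noindent\emph{Necessity.}
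If $\tau\le\sigma\le(\tau+\delta)\wedge T$, then $\mathcal R^n_\delta(\tau,\sigma)\le w(X^n,\delta)$. Thus \eqref{eq:modulus} implies \eqref{eq:local}, and necessity follows from Theorem~\ref{thm:classical}.

\medskip
\noindent\emph{Sufficiency.}
We first prove \eqref{eq:bound}. Suppose that $w(X^n,\delta/2)>3\varepsilon$ and $\|X^n\|_\infty\le L\varepsilon$. Then, for some $Y\in\{X^n,-X^n\}$ and some $s<t<u$ with $u-s\le\delta$,
\[
Y_t>(Y_s\vee Y_u)+3\varepsilon .
\]
Let $r$ be the least integer multiple of $\varepsilon$ strictly above $Y_s\vee Y_u$. Then \eqref{eq:trip} holds, and $|r|<L\varepsilon$ because $Y_s<r<Y_t$. Hence one of the events $S(\pm X^n,j\varepsilon)$, with $j$ an integer and $|j|<L$, occurs. There are fewer than $4L$ of them, so Lemma~\ref{lem:strip} gives \eqref{eq:bound}.

Now assume (i), (ii) and \eqref{eq:local}. For fixed $\varepsilon$, $m$ and $L$, \eqref{eq:bound} and \eqref{eq:local} give
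\[
\limsup_{\delta\downarrow0}\,\limsup_{n\to\infty}\,\Pro^n\bigl(w(X^n,\delta)>3\varepsilon\bigr)
\le\limsup_{n\to\infty}\,\Pro^n\bigl(\|X^n\|_\infty>L\varepsilon\bigr)+8L\limsup_{n\to\infty}\,\alpha_n(2T/m;\varepsilon).
\]
Let $m\to\infty$ and then $L\to\infty$. By \eqref{eq:local} and (i), the right-hand side tends to zero. So \eqref{eq:modulus} holds, and Theorem~\ref{thm:classical} gives tightness.\qed

\subsection{Proof of the invoked lemma}\label{sec:lemma}

\begin{proof}[Proof of Lemma \ref{lem:strip}]
Define the crossing times of the strip by $\tau_0:=0$ and
\[
\sigma_k:=\inf\{t:\ \tau_k\le t\le T,\ Y_t<r\},\qquad
\tau_{k+1}:=\inf\{t:\ \sigma_k\le t\le T,\ Y_t>r+2\varepsilon\},\qquad k\ge0,
\]
where $\inf\emptyset=\infty$. By right-continuity, $Y_{\sigma_k}\le r$ and $Y_{\tau_{k+1}}\ge r+2\varepsilon$ whenever the respective time is finite. For $t\le T$ we have $\{\sigma_k<t\}=\bigcup_{q\in\Q\cap[0,t)}\{\tau_k\le q,\ Y_q<r\}$, and similarly for $\tau_{k+1}$. Since the filtration is right-continuous, induction shows that $\tau_k\wedge T$ and $\sigma_k\wedge T$ belong to $\mathcal T^n$. For $k\ge1$ and $\theta>0$, the event
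\[
H_k(\theta):=\bigl\{\mathcal R^n_\theta\bigl(\tau_k\wedge T,\ \sigma_k\wedge(\tau_k+\theta)\wedge T\bigr)>\varepsilon\bigr\}
\]
therefore has probability at most $\alpha_n(\theta;\varepsilon)$. Moreover,
\begin{equation}\label{eq:key}
H_k(\theta)\text{ occurs whenever some }s\in[0,T]\text{ satisfies }\ Y_s\le r\ \text{ and }\ s\le\tau_k\le\sigma_k\le s+\theta .
\end{equation}
Indeed, the truncations then have no effect, $s$ lies in $[\tau_k-\theta,\tau_k]$, and $Y_{\tau_k}$ exceeds both $Y_s$ and $Y_{\sigma_k}$ by at least $2\varepsilon$. We apply \eqref{eq:key} twice.

\medskip
\noindent\emph{At least $m$ round trips.}
On $\{\sigma_m<\infty\}$, the durations $\sigma_k-\sigma_{k-1}$, $1\le k\le m$, sum to at most $T$, so at least half of them are at most $2T/m$. For each such $k$, \eqref{eq:key} with $s=\sigma_{k-1}$ shows that $H_k(2T/m)$ occurs. Hence $\ind_{\{\sigma_m<\infty\}}\le\frac2m\sum_{k=1}^m\ind_{H_k(2T/m)}$, and
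\begin{equation}\label{eq:many}
\Pro^n(\sigma_m<\infty)\;\le\;2\,\alpha_n(2T/m;\varepsilon).
\end{equation}

\noindent\emph{Fewer than $m$ round trips.}
On $S(Y,r)\cap\{\sigma_m=\infty\}$, take $s<t<u$ as in \eqref{eq:trip}. As $Y_s<r$, we have $\sigma_0\le s$, so $\sigma_{k-1}\le s<\sigma_k$ for some $k\in\{1,\dots,m\}$. Then $s<\tau_k$, since otherwise $Y_s<r$ would force $\sigma_k\le s$. Further, $Y_t>r+2\varepsilon$ gives $\tau_k\le t$, and then $Y_u<r$ gives $\sigma_k\le u\le s+\delta$. By \eqref{eq:key}, $H_k(\delta)$ occurs. Therefore
\begin{equation}\label{eq:few}
\Pro^n\bigl(S(Y,r)\cap\{\sigma_m=\infty\}\bigr)\;\le\;\sum_{k=1}^m\Pro^n\bigl(H_k(\delta)\bigr)\;\le\; m\,\alpha_n(\delta;\varepsilon).
\end{equation}
Adding \eqref{eq:many} and \eqref{eq:few} proves the lemma.
\end{proof}

\section{A staircase with a hidden reversal}\label{sec:example}

This section is not needed for Theorem~\ref{thm:main}. The factor $Lm$ in \eqref{eq:bound} comes from two union bounds, one over strips and one over round trips. We show that its order cannot be improved, using a process whose only fast reversal is hidden at one of many possible places. The index $n$ is omitted.

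Fix integers $K,p\ge1$, and put
\[
\varepsilon:=1/4,\qquad L:=4K,\qquad m:=12p,\qquad \theta:=2T/m,\qquad N:=Kp.
\]
Let $f$ be a right-continuous step function with $f(0)=0$ which, for each $i=0,\dots,p-1$, climbs from $0$ to $K$ by unit jumps during $(6i\theta,(6i+1)\theta)$ and drops back to $0$ at time $(6i+3)\theta$, and which has no other jumps. Then $f$ is monotone on every interval of length at most $2\theta$. Denote the times of its upward jumps by $t_1<\dots<t_N$. Given $\delta\in(0,\theta]$, choose $h\in(0,\delta)$ smaller than the gap between any two jump times of $f$. On $\Omega=\{1,\dots,N\}$ with the uniform law, define
\[
X_t(j):=\begin{cases}f(t),&t<t_j+h,\\ f(t_j)-1,&t\ge t_j+h.\end{cases}
\]
Thus $X$ follows $f$, undoes one randomly chosen upward jump shortly after making it, and then stays constant. Its natural filtration satisfies the usual conditions. Every path has $\|X\|_\infty\le L\varepsilon$ and $w(X,\delta/2)\ge1>3\varepsilon$, so the left-hand side of \eqref{eq:bound} equals $1$.

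Consider stopping times $\tau\le\sigma\le(\tau+\theta)\wedge T$ and an outcome $j$. If $\tau(j)\ge t_j+h$, then $X_\sigma=X_\tau$. If $\tau(j)<t_j$, then $X$ agrees with $f$ up to time $\tau$, and $X_\sigma=f(v)$ for some $v\in[\tau,\sigma]$. In both cases $\mathcal R_\theta(\tau,\sigma)=0$, in the second by the monotonicity of $f$. A reversal at $\tau$ therefore requires $\tau(j)\in[t_j,t_j+h)$. When this holds, the paths $j,\dots,N$ coincide up to time $\tau(j)$, so $\tau(i)=\tau(j)<t_i$ for every $i>j$. It follows that at most one outcome produces a reversal, whence
\[
\alpha(\delta;\varepsilon)\;\le\;\alpha(2T/m;\varepsilon)\;\le\;\frac1N\;=\;\frac{48}{Lm}.
\]
The right-hand side of \eqref{eq:bound} is thus at most $192+384/m\le224$, however large $K$ and $p$ are. For $m\ge768$ its last term is at most $1/2$. For such $m$ the inequality therefore fails if the coefficient $4Lm$ is replaced by any number smaller than $Lm/96$.

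\end{document}
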